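\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{algorithmic,algorithm,array,hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\def\A{{\mathbf{A}}}\def\B{{\mathbf{B}}}\def\D{{\mathbf{D}}}
\def\E{{\mathbf{E}}}\def\bH{{\mathbf{H}}}\def\I{{\mathbf{I}}}
\def\M{{\mathbf{M}}}\def\bP{{\mathbf{P}}}\def\Q{{\mathbf{Q}}}
\def\bS{{\mathbf{S}}}\def\U{{\mathbf{U}}}\def\W{{\mathbf{W}}}
\def\X{{\mathbf{X}}}\def\Y{{\mathbf{Y}}}\def\Z{{\mathbf{Z}}}
\def\bu{{\mathbf{u}}}\def\bv{{\mathbf{v}}}\def\w{{\mathbf{w}}}
\def\x{{\mathbf{x}}}\def\y{{\mathbf{y}}}\def\z{{\mathbf{z}}}
\def\e{{\mathbf{e}}}\def\h{{\mathbf{h}}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mL}{\mathcal{L}}
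\newcommand{\mK}{\mathcal{K}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nf}[1]{\Vert #1\Vert_F}
\newcommand{\nrm}[1]{\Vert #1\Vert}

\title{Near-Optimal Regret for Online Convex Optimization over the Spectrahedron with One Eigenvector Computation per Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online convex optimization over the spectrahedron and the nuclear norm ball. Online gradient descent has the optimal regret $O(\sqrt{T})$, but it may need a full matrix decomposition on every round. The Online Frank-Wolfe method of Hazan and Kale needs only one leading eigenvector per round. Its regret is $O(T^{3/4})$, a rate that was recently shown to be unimprovable for general convex sets. We show that the matrix domains which motivated the method are not subject to this barrier. We give a deterministic algorithm that computes one approximate leading eigenvector per round, spends $O(n^2)$ further amortized time, and has regret $O(\sqrt{T}\log T)$ against arbitrary Lipschitz convex losses, independently of the dimension $n$. We also show that a logarithmic loss is necessary: every deterministic method that acquires one rank-one matrix per round has regret $\Omega(\sqrt{T\log T})$ in high dimension.
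\end{abstract}

\section{Introduction}
The subject of this paper is online convex optimization in high dimension over the spectrahedron $\mS^n := \{\X\in\mbS^n~|~\X\succeq0,~\trace(\X)=1\}$, where $\mbS^n$ is the space of real symmetric $n\times n$ matrices. On each of $T$ rounds a learner plays some $\X_t\in\mS^n$, and an adversary then chooses a convex and Lipschitz loss $f_t$. The learner is judged by
\begin{align*}
\Reg_T := \sum_{t=1}^Tf_t(\X_t) - \min_{\X\in\mS^n}\sum_{t=1}^Tf_t(\X).
\end{align*}
A standard reduction \cite{JS10} brings the nuclear norm ball, and with it applications such as online collaborative filtering, into this setting.

Online gradient descent (OGD) \cite{Zin03} attains the optimal regret $O(\sqrt T)$. Each of its projections may require a full eigen-decomposition, at a practical cost of $O(n^3)$. To avoid this cost, Hazan and Kale \cite{HK12} introduced the Online Frank-Wolfe method (OFW), with collaborative filtering as their main application. OFW solves one linear problem over the feasible set per round, which for $\mS^n$ is one leading eigenvector computation. Its regret bound is only $O(T^{3/4})$, and whether this can be improved became a central question of projection-free online learning.

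For \textit{general} convex sets the question was recently answered in the negative by Weibel, Gaillard, Koolen and Taylor \cite{WGKT26}, by Sinha \cite{Sin26}, and by Aggarwal \cite{Agg26}. With $m$ linear optimizations per round the minimax regret is of order $\max\{\sqrt T,T^{3/4}m^{-1/4}\}$, so regret $O(\sqrt T)$ takes $\Omega(T)$ calls per round. The hard instances in these works are specially constructed sets, and they leave open the case of the matrix domains.

For those domains, every improvement over $T^{3/4}$ that we are aware of either pays a power of the dimension or restricts the losses (see Table \ref{table:res}). Running OGD on blocks of $n$ rounds gives regret $O(\sqrt{nT})$. The guarantees of perturbation methods \cite{HM20}, and of methods based on membership or separation oracles \cite{Mha22,Mha25}, also grow polynomially with $n$. The $O(\sqrt T)$ bound of \cite{GH16} is specific to polytopes. Strongly convex losses allow for $O(T^{2/3})$ \cite{KG21,WZ21}. For linear losses, randomized sketches of matrix multiplicative weights have expected regret $\widetilde O(\sqrt T)$, even when the losses are bounded only in spectral norm \cite{AL17,CDST19}. These sketches play a random matrix of constant rank, so their regret is linear already for the fixed convex loss $\nf{\X}$. Thus the following question has remained open:

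\begin{center}
\textit{Does one leading eigenvector computation per round suffice for dimension-independent $\widetilde O(\sqrt T)$ regret against arbitrary Lipschitz convex losses over the spectrahedron?}
\end{center}

We prove that it does. Our algorithm is deterministic and has regret $O(\sqrt T\log T)$ (Theorem \ref{thm:main}). It tolerates inexact eigenvectors, and all of its other work takes $O(n^2)$ amortized time per round. It needs no smoothness, curvature, low-rank or eigengap assumption. We complement this with a lower bound of $\Omega(\sqrt{T\log T})$ for methods that acquire one rank-one matrix per round (Theorem \ref{thm:lower}). The price of giving up projections onto $\mS^n$ is therefore a factor between $\sqrt{\log T}$ and $\log T$. We do not close this last gap.

\begin{table}[t]
{\small
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Algorithm & eigenvectors/round & losses & regret\\ \hline
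OGD \cite{Zin03} & $n$ & convex & $\sqrt T$\\ \hline
OGD on blocks & 1 (amortized) & convex & $\sqrt{nT}$\\ \hline
OFW \cite{HK12} & 1 & convex & $T^{3/4}$\\ \hline
Multi-step OFW \cite{WGKT26,Agg26} & $m\leq T$ & convex & $T^{3/4}m^{-1/4}$\\ \hline
OFW \cite{KG21,WZ21} & 1 & strongly convex & $T^{2/3}$\\ \hline
Perturbed leader \cite{HM20} & 1 (amortized) & smooth convex & $\mathrm{poly}(n)\,T^{2/3}$\\ \hline
Rank-one sketch \cite{CDST19} & 1 Lanczos run & linear & $\sqrt{T\log n}$\\ \hline
This paper & 1 & convex & $\sqrt T\log T$\\ \hline
\end{tabular}
\caption{Regret bounds over $\mS^n$, up to constant factors. The methods of \cite{HM20,CDST19} are randomized.}\label{table:res}
\end{center}}
\end{table}

\subsection{Relation to the offline setting}
Related to ours is the work of Garber \cite{Gar25}, who showed that high-rank decompositions are not needed for linear convergence in offline smooth minimization over $\mS^n$ (see \cite{Gar26} for a subsequent improvement). Its key device is a \textit{proximal pairwise step}. One component of the iterate is removed, and its place is taken by the solution of a linear problem with a Frobenius-norm penalty, which is still an eigenvector computation. \textit{Drop steps} discard components that are no longer needed. The analysis follows a moving face of $\mS^n$, spanned by the eigenvectors of the current gradient that lie on one side of an eigengap. This gap comes from a strict complementarity assumption.

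Our method has loose analogues of these three ingredients. In our setting an adversary controls the spectrum, so there is no fixed rank at which a gap can be assumed. We therefore keep one component for each rank $k=1,4,16,\dots$, and we replace the rank-$k$ component about once every $k$ rounds. Two heuristic observations, which ignore logarithmic factors, explain why this should work.

First, a component that is spread evenly over $k$ directions has Frobenius norm $k^{-1/2}$. Updating it with a delay of $k$ rounds should then cost regret $\sqrt{kT}\cdot k^{-1/2}=\sqrt T$. This delay is just the time needed to compute $k$ eigenvectors, one per round.

Second, if the cumulative gradient has no gap of order $\sqrt T$ near its $k$th eigenvalue, then the next larger component is almost as good. By giving larger components a small bonus we ensure that a component without a gap receives zero weight. In this way the algorithm enforces the eigengap that \cite{Gar25} assumes.

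Several ideas are borrowed from other works. Components of higher rank are used in the block Frank-Wolfe method \cite{AHHL17}, and the link between eigengaps and low-rank projections is developed in \cite{Gar21}. Rebuilding an object of size $k$ every $k$ steps is classical in data structures \cite{BS80} and is also used in interior point methods \cite{LV21}. Spreading one computation over a block of rounds appears in \cite{GK22,Agg26}. Our components are normalized positive parts, as in regret matching \cite{HMC00}.

\subsection{Notation and Assumptions}
Matrices and vectors are written in boldface. We write $\ip{\cdot}{\cdot}$ for the standard inner product, $\nf{\cdot}$ for the Frobenius norm, and $\nrm{\cdot}$ for the spectral norm of a matrix or the Euclidean norm of a vector. The eigenvalues of $\M\in\mbS^n$ are $\lambda_1(\M)\geq\dots\geq\lambda_n(\M)$. We set $(x)_+=\max\{x,0\}$, and $(\M)_+$ is obtained by applying this function to the eigenvalues of $\M$. The quantity $\nf{(\M)_+}$ is the distance from $\M$ to the negative semidefinite cone, so it is $1$-Lipschitz in $\M$. For all $a\in\reals$ and $b>0$ we have
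\begin{align}\label{eq:count}
\#\{i~|~\lambda_i(\M)\geq a+b\}\leq \nf{(\M-a\I)_+}^2/b^2 .
\end{align}

The loss $f_t$ may be chosen after seeing $\X_t$. Our only assumption is the standard one.
\begin{assumption}[bounded subgradients]\label{ass:lip}
Each $f_t$ is convex on $\mS^n$. After playing $\X_t$, the learner receives a subgradient $\nabla_t\in\mbS^n$ of $f_t$ at $\X_t$ with $\nf{\nabla_t}\leq G$. The learner knows $G>0$ and $T\geq2$.
\end{assumption}

An \textit{eigenvector computation with error $\epsilon$} receives $\M\in\mbS^n$ and returns a unit vector $\bu$ with $\bu^\top\M\bu\geq\lambda_1(\M)-\epsilon$. This is approximate linear optimization over $\mS^n$. Running times count arithmetic operations on real numbers.

\subsection{Organization of this paper}
The algorithm and its implementation are described in Section \ref{sec:alg}. The regret bound is proved in Section \ref{sec:analysis}, and the lower bound in Section \ref{sec:lower}. Section \ref{sec:future} lists open questions. The appendix contains the proofs of two auxiliary lemmas and a Krylov implementation.

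\section{The Algorithm}\label{sec:alg}
Let $J\geq0$ be the largest integer such that $(J+1)2^J\leq\sqrt T$. The algorithm has $L:=J+1$ \textit{levels} $j=0,\dots,J$. It groups the rounds into $N:=\lceil T/L\rceil$ \textit{epochs} of $L$ rounds each, and we pad the last epoch with zero losses. By the choice of $J$,
\begin{align}\label{eq:J}
L\leq1+\tfrac12\log_2T,\qquad NL\leq2T,\qquad \frac{\sqrt T}{4L}\leq2^J\leq\frac{\sqrt T}{L}.
\end{align}
The remaining parameters are as follows (we have not optimized the constants):
\begin{align}\label{eq:params}
\Delta:=400\cdot2^J,\qquad \rho_j:=2^j\Delta,\qquad \epsilon_j:=\tfrac14\,4^{j-J}\Delta,\qquad \kappa:=3\cdot4^{-J}\Delta .
\end{align}
For $\M\in\mbS^n$ and $\rho>0$ define
\begin{align}\label{eq:theta}
\theta(\M,\rho):=\max_{\Z\in\mS^n}\left\{\ip{\M}{\Z}-\rho\nf{\Z}\right\}.
\end{align}
We abbreviate $\theta_j(\M):=\theta(\M,\rho_j)$ and $\psi_j(\M,\Z):=\ip{\M}{\Z}-\rho_j\nf{\Z}$. The penalty is not squared, so the optimal value is itself an eigenvalue threshold. This is the content of the next lemma, which is proved in the appendix.

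\begin{lemma}\label{lem:prox}
The number $\theta=\theta(\M,\rho)$ is the unique solution of $\nf{(\M-\theta\I)_+}=\rho$. The unique maximizer in \eqref{eq:theta} is $(\M-\theta\I)_+/\trace((\M-\theta\I)_+)$.
\end{lemma}

This maximizer may have high rank. Below the last level we ask to approximate it only in the presence of an eigengap.

\begin{definition}[response]\label{def:resp}
Let $\M\in\mbS^n$ and $\Z\in\mS^n$. For $j<J$, we call $\Z$ a level-$j$ response to $\M$ if at least one of the following holds: more than $4^j$ eigenvalues of $\M$ exceed $\theta_j(\M)-\Delta$, or $\psi_j(\M,\Z)\geq\theta_j(\M)-\epsilon_j$. We call $\Z$ a level-$J$ response to $\M$ if $\psi_J(\M,\Z)\geq\theta_J(\M)-\epsilon_J-\Delta$.
\end{definition}

In Section \ref{sec:implement} we compute a level-$j$ response using at most $4^j$ eigenvector computations. On epoch $s$, Algorithm \ref{alg:main} holds the scaled sum $\bS_s$ of the past negative subgradients and one component $\Z_{s,j}\in\mS^n$ for each level. It plays a convex combination of these components, which it maintains as follows.

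\paragraph*{Pairwise steps:} Once every $4^j$ epochs the level-$j$ component is exchanged for a response to the value that $\bS_s$ had $4^j$ epochs earlier. Each level owns one round of every epoch, which gives it enough time to prepare this response.

\paragraph*{Reweighting and drop steps:} On every epoch each component receives a score. The score is the current value of the component under $\psi_j$, plus a bonus $12j\Delta$ that favors higher rank, plus an allowance that grows until the component is next replaced. The weights are the Euclidean projection of the scaled scores onto the unit simplex $\Sigma\subset\reals^{L}$. A component whose score is more than $\Delta$ below the best one gets weight exactly zero, and is thus dropped from the iterate.

\begin{algorithm}[H]
\caption{Online Frank-Wolfe with Multiscale Pairwise Steps}\label{alg:main}
\begin{algorithmic}
\STATE $\bS_0\gets\mathbf{0}$
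\STATE for each $j$: $\Z_{0,j}\gets\frac1r\sum_{i=1}^r\e_i\e_i^\top$, where $r=\min\{4^j,n\}$
\FOR{$s=0,1,\dots,N-1$}
\STATE for each $j$: $\z_s(j)\gets\psi_j(\bS_s,\Z_{s,j})+12j\Delta+\kappa\cdot(s\bmod4^j)$
\STATE $\w_s\gets\mathrm{argmax}_{\w\in\Sigma}\{\ip{\w}{\z_s}-\frac\Delta2\nrm{\w}^2\}$ \COMMENT{reweight and drop}
\STATE $\Y_s\gets\sum_{j=0}^J\w_s(j)\Z_{s,j}$
\FOR{$j=0,\dots,J$}
\STATE if $4^j$ divides $s$, begin computing a level-$j$ response to $\bS_s$
\STATE perform the next eigenvector computation of level $j$, if one remains
\STATE on round $t=sL+j+1$, play $\X_t=\Y_s$ and receive $\nabla_t$
\ENDFOR
\STATE $\B_s\gets-\frac1{GL}\sum_{t=sL+1}^{sL+L}\nabla_t$,\quad $\bS_{s+1}\gets\bS_s+\B_s$
\FOR{$j=0,\dots,J$}
\IF{$4^j$ divides $s+1$}
\STATE $\Z_{s+1,j}\gets$ the completed response to $\bS_{s+1-4^j}$ \COMMENT{pairwise step}
\ELSE
\STATE $\Z_{s+1,j}\gets\Z_{s,j}$
\ENDIF
\ENDFOR
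\ENDFOR
\end{algorithmic}
\end{algorithm}

Here $\e_1,\dots,\e_n$ is the standard basis. Every $\X_t$ is a convex combination of points of $\mS^n$ and is therefore feasible. Note also that $\nf{\B_s}\leq1$, and so $\nf{\bS_s}\leq N$.

\subsection{Implementation details}\label{sec:implement}
Fix a level $j$ and a matrix $\M$ with $\nf{\M}\leq N$, and let $r=\min\{4^j,n\}$.

\paragraph*{Computing the eigenvectors:} For $i=1,\dots,r$, let $\Q_i=\I-\sum_{l<i}\bv_l\bv_l^\top$ and $\M_i=\Q_i(\M+(N+\Delta)\I)\Q_i$. Obtain $\bu_i$ from an eigenvector computation on $\M_i$ with error $\epsilon_j$, and set $\bv_i=\Q_i\bu_i/\nrm{\Q_i\bu_i}$. The Courant--Fischer theorem gives $\lambda_1(\M_i)\geq\lambda_i(\M)+N+\Delta>\epsilon_j$. Hence $\bu_i^\top\M_i\bu_i>0$, the vector $\bv_i$ is well defined, and $\bv_i^\top\M_i\bv_i\geq\bu_i^\top\M_i\bu_i$. The vectors $\bv_1,\dots,\bv_r$ are thus orthonormal and satisfy
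\begin{align}\label{eq:ritz}
a_i:=\bv_i^\top\M\bv_i\geq\lambda_i(\M)-\epsilon_j,\qquad i=1,\dots,r.
\end{align}

\paragraph*{Forming the response:} Sort the numbers $a_i$, solve the piecewise quadratic equation $\sum_{i=1}^r(a_i-\hat\theta)_+^2=\rho_j^2$ for $\hat\theta$, and set
\begin{align}\label{eq:resp}
\Z=\frac1\sigma\sum_{i=1}^r(a_i-\hat\theta)_+\bv_i\bv_i^\top,\qquad\textrm{where}\quad\sigma=\sum_{i=1}^r(a_i-\hat\theta)_+ .
\end{align}

\begin{lemma}\label{lem:resp}
If $\bv_1,\dots,\bv_r$ are orthonormal and satisfy \eqref{eq:ritz}, then the matrix $\Z$ in \eqref{eq:resp} is a level-$j$ response to $\M$.
\end{lemma}
\begin{proof}
We have $\Z\in\mS^n$, $\ip{\M}{\Z}=\hat\theta+\rho_j^2/\sigma$ and $\nf{\Z}=\rho_j/\sigma$. Therefore $\psi_j(\M,\Z)=\hat\theta$. Let $\theta=\theta_j(\M)$.

If at most $r$ eigenvalues of $\M$ exceed $\theta$, then \eqref{eq:ritz} and Lemma \ref{lem:prox} give $\sum_{i\leq r}(a_i-\theta+\epsilon_j)_+^2\geq\rho_j^2$. Hence $\hat\theta\geq\theta-\epsilon_j$.

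Otherwise $r=4^j$ and more than $4^j$ eigenvalues exceed $\theta$, so for $j<J$ there is nothing to prove. For $j=J$, note that $a_i\geq\theta-\epsilon_J$ for all $i\leq r$. Thus $\sum_{i\leq r}(a_i-\theta+\epsilon_J+\Delta)_+^2\geq4^J\Delta^2=\rho_J^2$, which gives $\hat\theta\geq\theta-\epsilon_J-\Delta$.
\end{proof}

Taking $\M=\mathbf0$ and $\bv_i=\e_i$ shows that $\Z_{0,j}$ is a level-$j$ response to $\bS_0$.

\paragraph*{The remaining computations:} The update $\M_{i+1}=(\I-\bv_i\bv_i^\top)\M_i(\I-\bv_i\bv_i^\top)$ and the update of $\Q_i$ take $O(n^2)$ time. Forming \eqref{eq:resp} takes $O(4^jn^2)$ time once every $4^j$ epochs. The scores and $\Y_s$ take $O(Ln^2)$ time per epoch, and the projection onto $\Sigma$ takes $O(L)$ time \cite{Bru84}. Since an epoch has $L$ rounds, we obtain the following.

\begin{theorem}\label{thm:impl}
Algorithm \ref{alg:main} can be run with at most one eigenvector computation on each round, with error $\epsilon_j\geq T^{-1/2}$ on the rounds owned by level $j$. All other work takes $O(n^2)$ amortized time per round and $O(n^2\log T)$ memory.
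\end{theorem}

The cost of the eigenvectors does not cancel the gain in regret. In Appendix \ref{app:krylov} we compute the responses by randomized Krylov iterations, in \textit{total} amortized time $\widetilde O(n^2T^{1/4})$ per round. On dense matrices this matches, up to logarithmic factors, the cost of the method of \cite{CDST19} for linear losses. Average regret $\varepsilon$ is then reached in time $\widetilde O(n^2\varepsilon^{-2.5})$. For comparison, the guarantee of OFW requires order $\varepsilon^{-4}$ rounds, and OGD takes $O(n^3\varepsilon^{-2})$ time.

\section{Regret Analysis}\label{sec:analysis}
We can now state the main result.

\begin{theorem}[regret of Algorithm \ref{alg:main}]\label{thm:main}
Under Assumption \ref{ass:lip}, for every $n$ and every sequence of losses, Algorithm \ref{alg:main} satisfies
\begin{align*}
\Reg_T\leq C\,G\sqrt T\left(1+\tfrac12\log_2T\right),
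\end{align*}
where $C\leq15000$ is a universal constant. This holds for any choice of responses that satisfy Definition \ref{def:resp}.
\end{theorem}

The bound is deterministic. This matters for nonlinear losses, since $\nabla_t$ depends on $\X_t$ even when the losses are fixed in advance. Through the reduction of \cite{JS10}, the theorem also covers the application considered in \cite{HK12}.

\begin{corollary}[nuclear norm ball]
Consider online convex optimization over the $n_1\times n_2$ matrices of nuclear norm at most $R$, with subgradients of Frobenius norm at most $G$. Regret $O(RG\sqrt T\log T)$ is attainable with one eigenvector computation in dimension $n_1+n_2$ per round.
\end{corollary}
\begin{proof}
Let $\X_{12}$ be the upper-right $n_1\times n_2$ block of $\X\in\mS^{n_1+n_2}$. The map $\X\mapsto2R\X_{12}$ sends the extreme points of $\mS^{n_1+n_2}$ to the matrices $2R\bu\bv^\top$ with $\nrm{\bu}^2+\nrm{\bv}^2=1$, whose convex hull is the ball. The losses $\X\mapsto f_t(2R\X_{12})$ satisfy Assumption \ref{ass:lip} with constant $\sqrt2RG$.
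\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{center}
\begin{tabular}{|p{2.6cm}|p{10.4cm}|}
\hline
\multicolumn{2}{|c|}{Notation used in the proof of Theorem \ref{thm:main}}\\ \hline
$\Z_j^*(\M)$ & the maximizer of $\psi_j(\M,\cdot)$ over $\mS^n$\\
$V_j(\bS)$ & $\theta_j(\bS)+12j\Delta$\\
$V(\bS)$ & $\max_{0\leq j\leq J}V_j(\bS)$\\
competitive & level $j$ is competitive at $\bS$ if $V_j(\bS)\geq V(\bS)-7\Delta$\\
$\z_N,\w_N$ & given by the formulas of Algorithm \ref{alg:main} with $s=N$\\
$\Psi_s$ & $\ip{\w_s}{\z_s}-\frac\Delta2\nrm{\w_s}^2$, for $s=0,\dots,N$\\ \hline
\end{tabular}
\end{center}

\paragraph*{Roadmap for the proof:} A competitive level is not much worse than either of its neighbors. Comparison with level $j-1$ shows that its maximizer has norm $O(2^{-j})$, and comparison with level $j+1$ gives an eigengap. Both properties survive perturbations of size $O(4^j)$ (Lemma \ref{lem:gap}). Together they make $\theta_j$ smooth at this scale, so a component that is $O(4^j)$ epochs old is still nearly optimal (Lemma \ref{lem:pair}). Levels that are not competitive are dropped (Lemma \ref{lem:drop}). Consequently, the potential $\Psi_s$ grows on each epoch by little more than the learner's gain, while its final value is nearly as large as the gain of the best fixed matrix.

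We first record how old a component can be.

\begin{observation}\label{obs:age}
For all $s\leq N$ and all $j$, the component $\Z_{s,j}$ is a level-$j$ response to some $\M$ with $\nf{\bS_s-\M}\leq2\cdot4^j$. If $s<N$, then also $\nf{\bS_{s+1}-\M}\leq2\cdot4^j$.
\end{observation}
\begin{proof}
It is a response to $\bS_{s'}$ for $s'=\max\{0,4^j(\lfloor s/4^j\rfloor-1)\}$. We have $s'\leq s$ and $s+1-s'\leq2\cdot4^j$, and each increment $\B_i$ has Frobenius norm at most one.
\end{proof}

The next lemma takes the place of strict complementarity.

\begin{lemma}[eigengap at competitive levels]\label{lem:gap}
Suppose that level $j$ is competitive at $\bS$. Then
\begin{align}\label{eq:flat}
\forall\W\in\mS^n:\qquad\frac{\rho_j}2\nf{\W}\leq19\Delta+\theta_j(\bS)-\psi_j(\bS,\W).
\end{align}
Moreover, every $\M\in\mbS^n$ with $\nf{\M-\bS}\leq\rho_j/100$ satisfies:
\begin{enumerate}
\item[(i)] $\nf{\Z_j^*(\M)}\leq40\cdot2^{-j}$.
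\item[(ii)] If $j<J$, then at most $4^j/2$ eigenvalues of $\M$ exceed $\theta_j(\M)-\Delta$. In particular, $\rank(\Z_j^*(\M))\leq4^j/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $\theta(\bS,\rho_j/2)\leq\theta_j(\bS)+19\Delta$. For $j\geq1$ this is the inequality $V_{j-1}(\bS)\leq V_j(\bS)+7\Delta$. For $j=0$ it holds because $\rho_0=\Delta$ and all points of $\mS^n$ have Frobenius norm at most one. Since $\psi_j(\bS,\W)+\frac{\rho_j}2\nf{\W}\leq\theta(\bS,\rho_j/2)$, Eq. \eqref{eq:flat} follows.

Applying \eqref{eq:flat} to $\Z_j^*(\bS)$ gives $\nf{\Z_j^*(\bS)}\leq38\Delta/\rho_j$. Therefore,
\begin{align}\label{eq:thetaM}
\theta_j(\M)\geq\psi_j(\M,\Z_j^*(\bS))\geq\theta_j(\bS)-0.38\Delta .
\end{align}
Now let $\W=\Z_j^*(\M)$, so that $\psi_j(\bS,\W)\geq\theta_j(\M)-\frac{\rho_j}{100}\nf{\W}$. Substituting this and \eqref{eq:thetaM} into \eqref{eq:flat} gives $0.49\rho_j\nf{\W}\leq19.38\Delta$, which proves (i).

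For (ii), the inequality $V_{j+1}(\bS)\leq V_j(\bS)+7\Delta$ says that $\theta_{j+1}(\bS)\leq a:=\theta_j(\bS)-5\Delta$. By Lemma \ref{lem:prox}, $\nf{(\bS-a\I)_+}\leq\rho_{j+1}=2\rho_j$, and so $\nf{(\M-a\I)_+}\leq2.01\rho_j$. By \eqref{eq:thetaM} we have $\theta_j(\M)-\Delta\geq a+3\Delta$. Hence, by \eqref{eq:count}, the number of eigenvalues in question is at most $(2.01\rho_j)^2/(9\Delta^2)\leq4^j/2$. The rank bound follows from Lemma \ref{lem:prox}.
\end{proof}

The following lemma is the core of the analysis. It bounds the value that a component loses while it waits for its next pairwise step. The bound is $\kappa$ per epoch of the level's period, with the same $\kappa$ for all levels.

\begin{lemma}[pairwise step]\label{lem:pair}
Suppose that level $j$ is competitive at $\bS$, and let $\Z$ be a level-$j$ response to some $\M$ with $\nf{\bS-\M}\leq2\cdot4^j$. Then
\begin{align*}
\theta_j(\bS)-\psi_j(\bS,\Z)\leq\kappa4^j\leq3\Delta\qquad\textrm{and}\qquad\nf{\Z}\leq44\cdot2^{-j}.
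\end{align*}
\end{lemma}
\begin{proof}
The second claim follows from the first and \eqref{eq:flat}. To prove the first, let $\D=\bS-\M$ and $d=2\cdot4^j$. The matrices $\M$ and $\M\pm\D$ lie within distance $2d\leq4\cdot2^{j+J}=\rho_j/100$ of $\bS$, so Lemma \ref{lem:gap} applies to all three.

The function $g(\cdot):=\theta_j(\cdot)-\psi_j(\cdot,\Z)$ is nonnegative, and it differs from $\theta_j$ by an affine function. Hence,
\begin{align}\label{eq:second}
g(\bS)\leq g(\M+\D)+g(\M-\D)=2g(\M)+\Gamma,
\end{align}
where $\Gamma:=\theta_j(\M+\D)+\theta_j(\M-\D)-2\theta_j(\M)$.

Suppose first that $j=J$. Then $g(\M)\leq\epsilon_J+\Delta=1.25\Delta$. By Lemma \ref{lem:gap}(i),
\begin{align*}
\theta_J(\M\pm\D)-\theta_J(\M)\leq d\,\nf{\Z_J^*(\M\pm\D)}\leq80\cdot2^J=0.2\Delta .
\end{align*}
Thus \eqref{eq:second} gives $g(\bS)\leq2.9\Delta\leq\kappa4^J$.

Suppose now that $j<J$. By Lemma \ref{lem:gap}(ii) and Definition \ref{def:resp}, $g(\M)\leq\epsilon_j$. To bound $\Gamma$, denote
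\begin{align*}
\W_0=\Z_j^*(\M),\quad\W=\Z_j^*(\M+\D),\quad\A=(\M-\theta_j(\M)\I)_+,\quad c=\ip{\D}{\W_0}.
\end{align*}
Let $\bP$ be the orthogonal projection onto the sum of the images of $\W_0$ and $\W$, and let $\E=\D-c\bP$. Lemma \ref{lem:gap} gives $\rank(\bP)\leq4^j$ and $|c|\leq40\cdot2^{-j}d$. It follows that $\nf{\E}\leq41d$.

We have $\ip{\bP}{\W_0}=\ip{\bP}{\W}=1$, and so $\ip{\E}{\W_0}=0$. By Lemma \ref{lem:prox}, $\A$ is a multiple of $\W_0$ and $\nf{\A}=\rho_j$. Therefore $\nf{\A+\E}^2=\rho_j^2+\nf{\E}^2$, and we obtain
\begin{align*}
\theta_j(\M+\D)&=\ip{\M+\E}{\W}+c-\rho_j\nf{\W}\\
&\underset{(a)}{\leq}\theta_j(\M)+c+\ip{\A+\E}{\W}-\rho_j\nf{\W}\\
&\leq\theta_j(\M)+c+\left(\sqrt{\rho_j^2+\nf{\E}^2}-\rho_j\right)\nf{\W}\\
&\underset{(b)}{\leq}\theta_j(\M)+c+\frac{(41d)^2}{2\rho_j}\cdot40\cdot2^{-j}.
\end{align*}
Here (a) uses $\M\preceq\theta_j(\M)\I+\A$, and (b) uses $\sqrt{x^2+y}\leq x+y/(2x)$ together with Lemma \ref{lem:gap}(i).

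The same argument for $-\D$ gives the same bound with $-c$ in place of $c$. Adding the two bounds and recalling that $\Delta^2=160000\cdot4^J$,
\begin{align*}
\Gamma\leq\frac{160\cdot41^2\cdot4^j}{\Delta}\leq2\cdot4^{j-J}\Delta .
\end{align*}
By \eqref{eq:second}, $g(\bS)\leq2.5\cdot4^{j-J}\Delta\leq\kappa4^j$.
\end{proof}

At a level that is not competitive, the component may be very poor. The next lemma shows that such a component is never used, even though the algorithm never tests whether a level is competitive.

\begin{lemma}[drop step]\label{lem:drop}
For every $s\leq N$ we have $\max_j\z_s(j)\geq V(\bS_s)-3\Delta$. Moreover, if $\w_s(j)>0$, then level $j$ is competitive at $\bS_s$.
\end{lemma}
\begin{proof}
A level $i$ with $V_i(\bS_s)=V(\bS_s)$ is competitive. Observation \ref{obs:age} and Lemma \ref{lem:pair} then give $\z_s(i)\geq V(\bS_s)-3\Delta$, which is the first claim.

If $\w_s(j)>0$, the optimality of $\w_s$ implies $\z_s(j)-\Delta\w_s(j)\geq\z_s(i)-\Delta\w_s(i)$. Hence $\z_s(j)\geq V(\bS_s)-4\Delta$. On the other hand, every level satisfies $\z_s(j)\leq V_j(\bS_s)+\kappa4^j\leq V_j(\bS_s)+3\Delta$. Thus $V_j(\bS_s)\geq V(\bS_s)-7\Delta$.
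\end{proof}

It remains to combine these lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an epoch $s<N$ and define $\y(j)=\ip{\B_s}{\Z_{s,j}}$, so that $\ip{\w_s}{\y}=\ip{\B_s}{\Y_s}$. We claim that
\begin{align}\label{eq:score}
\w_{s+1}(j)>0\quad\Longrightarrow\quad\z_{s+1}(j)\leq\z_s(j)+\y(j)+\kappa .
\end{align}
If $4^j$ does not divide $s+1$, the component is unchanged and the conclusion holds with equality. Otherwise a pairwise step is taken. By Lemma \ref{lem:drop}, level $j$ is competitive at $\bS_{s+1}$. By Observation \ref{obs:age}, we may apply Lemma \ref{lem:pair} at $\bS_{s+1}$ to the \textit{outgoing} component $\Z_{s,j}$. This gives
\begin{align*}
\z_{s+1}(j)\leq V_j(\bS_{s+1})\leq\psi_j(\bS_{s+1},\Z_{s,j})+12j\Delta+\kappa4^j=\z_s(j)+\y(j)+\kappa,
\end{align*}
where the equality uses $s\bmod4^j=4^j-1$. This proves \eqref{eq:score}.

Let $\mathcal I$ be the union of the supports of $\w_s$ and $\w_{s+1}$. Every $j\in\mathcal I$ is competitive at $\bS_s$ or at $\bS_{s+1}$. In either case, Observation \ref{obs:age} and Lemma \ref{lem:pair} give $|\y(j)|\leq\nf{\Z_{s,j}}\leq\min\{1,44\cdot2^{-j}\}$. Consequently,
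\begin{align}\label{eq:ynorm}
\sum_{j\in\mathcal I}\y(j)^2\leq6+44^2\sum_{j\geq6}4^{-j}\leq7 .
\end{align}
We can now bound the growth of the potential:
\begin{align*}
\Psi_{s+1}&\underset{(a)}{\leq}\ip{\w_{s+1}}{\z_s}-\frac\Delta2\nrm{\w_{s+1}}^2+\ip{\w_{s+1}}{\y}+\kappa\\
&\underset{(b)}{\leq}\Psi_s-\frac\Delta2\nrm{\w_{s+1}-\w_s}^2+\ip{\w_{s+1}-\w_s}{\y}+\ip{\B_s}{\Y_s}+\kappa\\
&\underset{(c)}{\leq}\Psi_s+\ip{\B_s}{\Y_s}+\kappa+\frac7{2\Delta}.
\end{align*}
Step (a) is \eqref{eq:score}. Step (b) holds because $\w_s$ maximizes a $\Delta$-strongly concave function over $\Sigma$. Step (c) uses \eqref{eq:ynorm} and the fact that $\w_{s+1}-\w_s$ is supported on $\mathcal I$.

Since $\bS_0=\mathbf0$, we have $\Psi_0\leq\max_j\z_0(j)\leq12J\Delta$. At the other end, Lemma \ref{lem:drop} and the bound $V(\bS_N)\geq\theta_0(\bS_N)\geq\lambda_1(\bS_N)-\Delta$ give
\begin{align*}
\Psi_N\geq\max_j\z_N(j)-\Delta/2\geq\lambda_1(\bS_N)-4.5\Delta .
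\end{align*}
Note that $\kappa+7/(2\Delta)\leq1201\cdot2^{-J}$. Summing over the epochs and using \eqref{eq:J},
\begin{align*}
\lambda_1(\bS_N)-\sum_{s=0}^{N-1}\ip{\B_s}{\Y_s}\leq12L\Delta+\frac{1201N}{2^J}\leq4800\sqrt T+9608\sqrt T .
\end{align*}
Finally, by convexity, every $\X\in\mS^n$ satisfies
\begin{align*}
\sum_{t=1}^T\left(f_t(\X_t)-f_t(\X)\right)\leq\sum_{t=1}^T\ip{\nabla_t}{\X_t-\X}=GL\Big(\ip{\bS_N}{\X}-\sum_{s=0}^{N-1}\ip{\B_s}{\Y_s}\Big).
\end{align*}
Since $\ip{\bS_N}{\X}\leq\lambda_1(\bS_N)$, the theorem follows.
\end{proof}

\section{A Lower Bound}\label{sec:lower}
We call a deterministic learner a \textit{rank-one method} if, on each round $t$ and before seeing $f_t$, it selects a vector $\bv_t\in\reals^n$ and plays a point of $\mS^n$ in the linear span of the diagonal matrices and $\bv_1\bv_1^\top,\dots,\bv_t\bv_t^\top$. We place no limit on the computation used to choose the vectors or the coefficients. The class contains OFW and its away-step, pairwise and fully corrective variants, when they start from a diagonal matrix and add one extreme point per round. It also contains Algorithm \ref{alg:main} as implemented in Section \ref{sec:implement}.

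\begin{theorem}\label{thm:lower}
There are universal constants $c,C',T_0>0$ such that the following holds for all $T\geq T_0$, all $n\geq C'T$, and every rank-one method.
\begin{enumerate}
\item[(i)] Some sequence of linear losses with $G=1$ forces $\Reg_T\geq c\sqrt{T\log T}$.
\item[(ii)] Some sequence of $1$-strongly convex and $1$-smooth losses with $G=2$ forces $\Reg_T\geq c\sqrt T$.
\end{enumerate}
\end{theorem}

Part (i) separates rank-one methods from OGD. Part (ii) shows that within this class Theorem \ref{thm:main} is optimal up to a logarithm even for strongly convex losses, where it improves on the $O(T^{2/3})$ bound of \cite{KG21,WZ21}.

The adversary will move in a direction that the learner cannot imitate for many rounds. Such a direction is supplied by the next lemma. Its proof, given in the appendix, counts sign patterns in the manner of \cite{AFR85}.

\begin{lemma}[rigid direction]\label{lem:rigid}
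There are universal constants $c_0\in(0,1)$ and $p_0$ with the following property. For every $p\geq p_0$ and every subspace $\mL\subseteq\mbS^p$ with $\dim\mL\leq c_0p^2$, there is $\bH\in\mbS^p$ with zero diagonal, $\nf{\bH}=1$ and $\nrm{\bH}\leq4/\sqrt p$, such that $\nf{\bH-\A-\E}\geq1/2$ for all $\A\in\mL$ and all $\E\in\mbS^p$ of rank at most $c_0p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The learner is deterministic, so we may construct the losses adaptively. Throughout, $T$ is sufficiently large.

We begin with (i). Let $m=\lceil T^{0.9}\rceil$ and $\mu=\sqrt{T/\ln T}$. The losses are $f_t(\X)=-\ip{\B_t}{\X}$, where $\B_t$ is supported on the leading $m\times m$ block. We therefore work in $\mbS^m$ and truncate each $\bv_t$ to its first $m$ coordinates. Each $\B_t$ will be orthogonal to the diagonal matrices and to $\bv_1\bv_1^\top,\dots,\bv_t\bv_t^\top$. The learner's loss is then always zero, and $\Reg_T\geq\lambda_1(\sum_t\B_t)$. We use the potential
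\begin{align*}
\Phi(\bS):=\max_{\Z\in\mS^m}\left\{\ip{\bS}{\Z}-\mu\ln\left(\sqrt m\nf{\Z}\right)\right\},
\end{align*}
which satisfies $\Phi(\mathbf0)=0$ and $\Phi(\bS)\leq\lambda_1(\bS)$.

The adversary works in phases. At the start of a phase, let $\bS$ be the sum of the matrices $\B_t$ chosen so far, let $\Z$ attain $\Phi(\bS)$, and let $k=\nf{\Z}^{-2}$. If $k<T^{0.6}$, or if at least $T/2$ rounds have passed, the adversary stops and sets all remaining $\B_t$ to zero. Otherwise it plays the phase described next.

\textit{The maximizer is flat.} Let $\rho=\mu\sqrt k$. For $\W\in\mS^m$ put $x=\sqrt k\nf{\W}$. The optimality of $\Z$ says that $\ip{\bS}{\W}\leq\ip{\bS}{\Z}+\mu\ln x$. Using $\ln x\leq x-1$, we see that $\Z$ attains $\theta(\bS,\rho)=\ip{\bS}{\Z}-\mu$. Using $\ln x\leq3x-2$, we see that $\theta(\bS,3\rho)\leq\theta(\bS,\rho)-\mu$. By Lemma \ref{lem:prox} and \eqref{eq:count}, $\Z$ commutes with $\bS$ and $\rank(\Z)\leq9\rho^2/\mu^2=9k$.

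Let $p$ be the number of eigenvalues of $\Z$ that are at least $1/(18k)$. By the rank bound these eigenvalues sum to at least $1/2$, so the Cauchy--Schwarz inequality gives $p\geq k/4$. Let the columns of $\U\in\reals^{m\times p}$ be corresponding orthonormal eigenvectors, common to $\Z$ and $\bS$.

\textit{The losses of the phase.} Let $\mL_0$ be the span of $\Z$, the diagonal matrices, and the matrices $\bv_t\bv_t^\top$ from earlier phases. Its dimension is at most $3T$, and $3T\leq c_0p^2$ since $p\geq T^{0.6}/4$. Let $\bH$ be given by Lemma \ref{lem:rigid} for the subspace $\U^\top\mL_0\U$, and put $\widetilde\bH=\U\bH\U^\top$.

The phase lasts $\tau=\lfloor c_0p\rfloor$ rounds, where $c_0k/8\leq\tau\leq m\leq T/2$. On round $t$ of the phase, let $\mL_t$ be the span of $\mL_0$ and $\bv_1\bv_1^\top,\dots,\bv_t\bv_t^\top$, and let $\B_t$ be the orthogonal projection of $\widetilde\bH$ onto $\mL_t^\perp$. The map $\A\mapsto\U^\top\A\U$ does not increase the Frobenius norm, and at most $\tau$ of the rank-one matrices are new. Hence $\widetilde\bH$ is at distance at least $1/2$ from $\mL_t$. It follows that
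\begin{align*}
\nf{\B_t}\leq1,\qquad\ip{\B_t}{\Z}=0,\qquad\ip{\B_t}{\widetilde\bH}=\nf{\B_t}^2\geq1/4 .
\end{align*}

\textit{The potential grows.} Let $\D$ be the sum of the matrices $\B_t$ over the phase, and let $\alpha=\tau/(4k\mu)$. We have $\Z\succeq\U\U^\top/(18k)$ and
\begin{align*}
\alpha\nrm{\bH}\leq\frac{\tau}{k\mu\sqrt p}\leq\frac{\sqrt m}{k\mu}\leq\frac1{18k}.
\end{align*}
Since $\bH$ has zero diagonal, $\widetilde\bH$ is orthogonal to $\I$, $\bS$ and $\Z$. Thus $\Z+\alpha\widetilde\bH\in\mS^m$, and its squared Frobenius norm is $1/k+\alpha^2$. Using it as a candidate in $\Phi(\bS+\D)$ gives
\begin{align}\label{eq:phase}
\Phi(\bS+\D)-\Phi(\bS)\geq\frac{\alpha\tau}4-\frac\mu2\ln(1+k\alpha^2)\geq\frac{\tau^2}{32k\mu}\geq\frac{c_0\tau}{256\mu}.
\end{align}

Consider the final sum $\bS$. If the adversary stopped after at least $T/2$ rounds, then \eqref{eq:phase} gives $\lambda_1(\bS)\geq\Phi(\bS)\geq c_0T/(512\mu)$. If it stopped because $k<T^{0.6}$, then $0\leq\Phi(\bS)\leq\lambda_1(\bS)-\frac\mu2\ln(m/k)$, and so $\lambda_1(\bS)\geq0.15\mu\ln T$. Both bounds are of order $\sqrt{T\ln T}$, which proves (i).

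For (ii) a single phase suffices. Work in the leading block of size $p=\lceil T/c_0\rceil$, and let $\bH$ be given by Lemma \ref{lem:rigid} for the subspace of diagonal matrices. Let $\B_t$ be the component of $\bH$ orthogonal to this subspace and to $\bv_1\bv_1^\top,\dots,\bv_t\bv_t^\top$. Set $f_t(\X)=\frac12\nf{\X}^2-\ip{\B_t}{\X}$. Then $f_t(\X_t)\geq0$. The matrix $\W=\I/p+\bH/(4\sqrt p)$ lies in $\mS^p$ and satisfies $f_t(\W)\leq1/p-1/(16\sqrt p)$. Summing over $t$ proves (ii).
\end{proof}

\section{Future Directions}\label{sec:future}
Three questions remain. I. Is the optimal regret of rank-one methods $\sqrt{T\log T}$, $\sqrt T\log T$, or something in between? Algorithm \ref{alg:main} divides its eigenvector computations equally among the levels, and an adaptive division might do better. II. Can $\widetilde O(\sqrt T)$ regret for convex losses be attained with only polylogarithmically many matrix-vector products per round? III. Which other feasible sets admit a multiscale decomposition that escapes the lower bounds of \cite{WGKT26,Sin26,Agg26}?

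\appendix

\section{Proof of Lemma \ref{lem:prox}}
\begin{proof}
The function $a\mapsto\nf{(\M-a\I)_+}$ is continuous. It decreases strictly from $+\infty$ to $0$ on $(-\infty,\lambda_1(\M)]$ and vanishes afterwards. It therefore equals $\rho$ at a unique point $a$. Let $\A=(\M-a\I)_+$. Since $\M\preceq a\I+\A$, every $\W\in\mS^n$ satisfies
\begin{align*}
\ip{\M}{\W}\leq a+\ip{\A}{\W}\leq a+\rho\nf{\W}.
\end{align*}
Both inequalities are tight for $\W=\A/\trace(\A)$, and the second is tight for no other point of $\mS^n$. Hence $\theta(\M,\rho)=a$, with the stated unique maximizer.
\end{proof}

\section{Proof of Lemma \ref{lem:rigid}}
We use two classical results. The first is Warren's theorem \cite{War68}, in the form given in \cite{Alo95}: if $q\geq\ell\geq1$, then $q$ real polynomials of degree at most $d$ in $\ell$ variables realize at most $(8edq/\ell)^\ell$ sign patterns in $\{-1,0,1\}^q$. The second is due to F\"uredi and Koml\'os \cite{FK81}: a symmetric $p\times p$ matrix with zero diagonal and independent uniform $\pm1$ entries above it has spectral norm at most $3\sqrt p$, with probability tending to one as $p\to\infty$.

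\begin{proof}
Let $q=p(p-1)/2\geq p^2/4$. Expand $\A$ in a basis of $\mL$, and write $\E=\sum_{i\leq c_0p}b_i\y_i\y_i^\top$. The $q$ entries of $\A+\E$ above the diagonal are then polynomials of degree at most three in $\ell\leq3c_0p^2\leq12c_0q$ variables. The function $x\mapsto(24eq/x)^x$ increases on $(0,24q]$. So, for a sufficiently small universal $c_0\leq1/12$, the number of sign patterns is at most $(2e/c_0)^{12c_0q}\leq e^{q/16}$.

Let $\bH_0$ be the random sign matrix described above. By Hoeffding's inequality, it disagrees with a fixed pattern in fewer than $q/4$ positions with probability at most $e^{-q/8}$. By a union bound, for large $p$ there is a realization that has $\nrm{\bH_0}\leq3\sqrt p$ and disagrees with every realizable pattern in at least $q/4$ positions.

Each disagreement contributes at least $2$ to $\nf{\bH_0-\A-\E}^2$. Thus $\nf{\bH_0-\A-\E}^2\geq q/2=\nf{\bH_0}^2/4$ for all admissible $\A,\E$. The set of matrices $\A+\E$ is closed under scaling, so $\bH=\bH_0/\sqrt{p(p-1)}$ has all the required properties.
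\end{proof}

\section{Computing the Responses with Krylov Iterations}\label{app:krylov}
As usual, we count $O(m^3)$ time for the eigen-decomposition of an $m\times m$ symmetric matrix.

\begin{lemma}
For every $\delta\in(0,1)$, Algorithm \ref{alg:main} has a randomized implementation with amortized time $O(n^2T^{1/4}\log(nT/\delta))$ per round, in which all responses satisfy Definition \ref{def:resp} with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
We use at most $NL\leq2T$ randomized subroutine calls, each with fresh randomness. It suffices to make each fail with probability at most $\delta'=\delta/(2T)$. By \eqref{eq:J}, we have $N/\Delta\leq\sqrt T$ and $4^J\leq N$. It is therefore enough to compute a level-$j$ response to $\M$, where $\nf{\M}\leq N$, in time $O(4^jqn^2)$ for some $q=O((1+\sqrt{N/\Delta})\log(nT/\delta))$.

For $j=J$ we follow Section \ref{sec:implement}. On a positive semidefinite matrix, the Lanczos method with a random start reaches relative error $\varepsilon$ in the Rayleigh quotient after $O(\varepsilon^{-1/2}\log(2n/\delta'))$ iterations, with probability at least $1-\delta'$ \cite{KW92}. Here $\nrm{\M_i}\leq2N+\Delta$ and $\epsilon_J=\Delta/4$, so $q$ iterations per eigenvector suffice.

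Now let $j<J$ and $r=4^j$. If $r\geq n$, a full eigen-decomposition is within the budget. Otherwise, draw a standard Gaussian matrix $\Omega\in\reals^{n\times r}$, and let $\mK$ be the span of the columns of $\Omega,\M\Omega,\dots,\M^q\Omega$. We return the maximizer of $\psi_j(\M,\cdot)$ among the points of $\mS^n$ with image in $\mK$. It is found by applying Lemma \ref{lem:prox} to the compression of $\M$ to $\mK$. Since $\dim\mK\leq\min\{n,(q+1)r\}$, this takes $O(rqn^2)$ time.

Let $\theta=\theta_j(\M)$ and $b=\theta-\Delta<N$. By Definition \ref{def:resp} we may assume that $\lambda_{r+1}(\M)\leq b$. Let $\pi(x)=\mathcal T_q(1+(x-b)/N)$, where $\mathcal T_q$ is the Chebyshev polynomial of degree $q$. Then $|\pi(\lambda_i(\M))|\leq1$ for $i>r$, while $\pi(x)\geq\frac12(1+\sqrt{2\Delta/N})^q$ for $x\geq\theta$.

Write $\Omega$ in an orthonormal eigenbasis $\x_1,\dots,\x_n$ of $\M$. Let $\Omega_1$ consist of its first $r$ rows and $\Omega_2$ of the remaining ones. The number $1/\nrm{\Omega_1^{-1}\e_i}$ is the distance from the $i$th row of $\Omega_1$ to the span of the other rows, so it is distributed as the absolute value of a standard Gaussian. A union bound and Markov's inequality show that, with probability at least $1-\delta'$, we have $\nrm{\Omega_1^{-1}\e_i}\leq2n/\delta'$ for all $i\leq r$ and $\nf{\Omega_2}\leq n\sqrt{2/\delta'}$.

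Every $i$ with $\lambda_i(\M)>\theta$ satisfies $i\leq r$, and for such $i$ the space $\mK$ contains
\begin{align*}
\frac{\pi(\M)\Omega\Omega_1^{-1}\e_i}{\pi(\lambda_i(\M))}=\x_i+\h_i,\qquad\textrm{where}\quad\h_i\perp\x_i,\quad\nrm{\h_i}\leq\frac{\nf{\Omega_2}\nrm{\Omega_1^{-1}\e_i}}{\pi(\lambda_i(\M))}.
\end{align*}
Let $\xi=\epsilon_j/(2(N+\rho_j))$, so that $1/\xi=O(T^{3/2})$. A value of $q$ of the stated order makes $\nrm{\h_i}\leq\xi$. The unit vector $\bu_i$ parallel to $\x_i+\h_i$ then satisfies $\nf{\bu_i\bu_i^\top-\x_i\x_i^\top}\leq\sqrt2\xi$.

By Lemma \ref{lem:prox}, $\Z_j^*(\M)$ is a convex combination of these matrices $\x_i\x_i^\top$. Replacing each $\x_i$ with $\bu_i$ yields a point of $\mS^n$ with image in $\mK$ that is within distance $\sqrt2\xi$ of $\Z_j^*(\M)$. Since $\psi_j(\M,\cdot)$ is $(N+\rho_j)$-Lipschitz, the returned matrix has value at least $\theta-\epsilon_j$.
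\end{proof}

\end{document}
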